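\documentclass[draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Optimal Streaming Codes from One Product\\ and One Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns streaming with decoding delay $T$ over a channel that erases, in each sliding window, either a burst of at most $B$ packets or at most $N$ arbitrary packets. Fong, Khisti, Li, Tan, Zhu and Apostolopoulos proved that convolutional codes of memory $T$ attain the optimal rate $\frac{T-N+1}{T+B-N+1}$ over every sufficiently large finite field. We give a short proof of their theorem under a weaker hypothesis on the field. A codeword consists of the product of the message with one polynomial, followed by a remainder modulo another. The same formula serves all parameters, only one scalar has to be chosen, and the only tool is the BCH bound. The argument also gives explicit codes over $\mathrm{GF}(q^2)$ for every prime power $q>T$.
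\end{abstract}

\section{Introduction}\label{secIntro}
In interactive audio and video, a packet that misses its deadline is useless, and there is often no time to request it again. Streaming codes add redundancy in advance so that each lost packet can be rebuilt within a fixed delay. Since networks lose packets both in runs and in isolation, a useful code must withstand both kinds of loss.

\subsection{System Model}
The source produces $k$ symbols per time slot and sends a packet of $n$ symbols. Each group of $k$ symbols is due at the destination $T$ slots later. Within any $W$ consecutive slots, the channel erases either a run of at most $B$ packets or at most $N$ packets in any positions. As in~\cite{Fong}, the parameters satisfy
\begin{equation}
W>T\ge B\ge N\ge 1. \label{eqParameters}
\end{equation}

\subsection{Related Work}
The case $N=1$ was settled by Martinian and Sundberg~\cite{MS} and Martinian and Trott~\cite{MT}. For general $N$, Badr et al.~\cite{Badr} showed that the rate cannot exceed $\frac{T-N+1}{T+B-N+1}$, and they came close to this bound by adding a layer of parities to a burst-correcting code.

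Fong et al.~\cite[Th.~1]{Fong} attained the bound over every finite field $\F$ with
\begin{equation}
|\F|>2\left(\binom{T+1}{N}+T-B+2\right). \label{eqOldField}
\end{equation}
Their proof uses different matrix patterns for high and low rates and chooses the rows by backward induction. Independently, Krishnan and Kumar~\cite{KK} attained the bound with linearized polynomials. Their burst analysis branches on the remainder of $T$ modulo $B$ and on the position of the burst. Dudzicz et al.~\cite{DuFK} treated rates of at least $1/2$ using Gabidulin codes.

Three later constructions work over $\mathrm{GF}(q^2)$ with $q=O(T)$. Krishnan et al.~\cite{KSK} complete a parity-check matrix by the Combinatorial Nullstellensatz. Vajha et al.~\cite{Vajha} make that matrix explicit by a recursion, for $q\ge T$, and verify four recovery conditions case by case. Domanovitz et al.~\cite{DFK} row-reduce the generator matrix of a maximum distance separable (MDS) code until its first $T$ columns form a band. They then overwrite the upper right corner with a scalar matrix and analyze the result through two overlapping submatrices. The general constructions in~\cite{KK,DuFK,KSK,Vajha,DFK} are stated over extension fields, whereas~\eqref{eqOldField} also admits prime fields.

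\subsection{Main Contribution}
We prove the theorem of~\cite{Fong} with the same $n$, $k$, memory and delay, for a class of fields that includes all those in~\eqref{eqOldField}. Factor a Reed--Solomon generator polynomial of degree $B$ as $gh$ with $\deg g=N-1$. Split the message polynomial as $u+v$, where $u$ collects the terms of degree less than $\deg h$. The codeword is
\[
g\cdot(u+v)+z^T\big((\lambda u+v)\bmod h\big),
\]
where $\lambda$ is a scalar. Apart from the usual diagonal interleaving, the proof has two steps:
\begin{enumerate}
\item A codeword hidden by a burst would yield a multiple of $h$ with too few terms.
\item The product with $g$ already has $N$ terms, and only one more is needed. The remainder supplies it unless $\lambda$ is one of at most $\binom{T}{N}$ values.
\end{enumerate}
All rates and all burst positions are treated together. There is no induction, and no decoding procedure has to be traced.

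The closest earlier construction is that of Domanovitz et al.~\cite{DFK}. Written as a matrix, the code above has their shape, namely a band followed by $B-N+1$ columns with a scalar matrix on top. The contribution here is to fill that shape by polynomial arithmetic, which reduces the verification to the two steps above. Several other ideas are also borrowed. The last columns form a burst code of the type in~\cite{MS,MT}, and the criterion in Lemma~\ref{lemInterleave} is a block version of the column distance and column span conditions in~\cite{Badr}. Counting bad values of $\lambda$ is a one-variable form of the union bound in~\cite{Fong}. The alternative of taking $\lambda$ outside a subfield appears in~\cite{KK,KSK,DFK}.

\subsection{Paper Outline}
Section~\ref{secModel} gives the definitions and the theorem. Section~\ref{secPrelim} defines the code and states four lemmas, from which Section~\ref{secMainProof} deduces the theorem. The two steps above are carried out in Sections~\ref{secBurst} and~\ref{secArbitrary}, and Section~\ref{secConclusion} closes with some remarks. The appendices prove the two standard lemmas, so the proof relies on no cited result.

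\subsection{Notation}
We write $[a,a']$ for the set of integers $j$ with $a\le j\le a'$, which may be empty. For a polynomial $f\in\F[z]$, the coefficient of $z^j$ is $f_j$, with $f_j=0$ for $j<0$. Its support is $\supp f\triangleq\{j: f_j\ne0\}$, its weight is $\wt f\triangleq|\supp f|$, and its order, when $f\ne0$, is $\ord f\triangleq\min\supp f$. The remainder of $f$ on division by $h$ is $f\bmod h$. Entries of vectors and matrices are indexed from $0$.

\section{Streaming Codes for Burst and Arbitrary Erasures}\label{secModel}
\subsection{Standard Definitions}
The following definitions are equivalent to those in~\cite{Fong}.

\begin{Definition}\label{defErasure}
A set $\mathcal{E}$ of non-negative integers is a \emph{$(W,B,N)$-erasure set} if, for every $t\ge0$, the set $\mathcal{E}\cap[t,t+W-1]$ has at most $N$ elements or is an interval with at most $B$ elements. When $\mathbf{x}_t$ is sent in slot $t$, the destination observes $\mathbf{y}_t=*$ if $t\in\mathcal{E}$ and $\mathbf{y}_t=\mathbf{x}_t$ otherwise.
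\end{Definition}

\begin{Definition}\label{defCode}
An \emph{$(n,k,M,T)_\F$-convolutional code} has matrices $\mathbf{G}_0,\ldots,\mathbf{G}_M\in\F^{k\times n}$, where $M$ is called the memory. It encodes source packets $\mathbf{s}_0,\mathbf{s}_1,\ldots\in\F^k$ as
\[
\mathbf{x}_t=\sum_{\ell=0}^{M}\mathbf{s}_{t-\ell}\,\mathbf{G}_\ell,
\]
with $\mathbf{s}_t=\mathbf{0}$ for $t<0$, and estimates $\mathbf{s}_t$ by a function of $\mathbf{y}_0,\ldots,\mathbf{y}_{t+T}$. The code is \emph{$(W,B,N)$-achievable} if every estimate is correct for every source sequence and every $(W,B,N)$-erasure set.
\end{Definition}

\subsection{Main Result}
\begin{Theorem}\label{thmMain}
Let $(W,T,B,N)$ satisfy~\eqref{eqParameters}, and put $k=T-N+1$ and $n=T+B-N+1$. Let $\F$ be a finite field such that
\begin{enumerate}
\item[(a)] $|\F|>\binom{T+1}{N}$, or
\item[(b)] $\F$ has a proper subfield $\K$ with $|\K|>T$.
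\end{enumerate}
Then a $(W,B,N)$-achievable $(n,k,T,T)_\F$-convolutional code exists.
\end{Theorem}

Since~\eqref{eqOldField} implies (a), this contains~\cite[Th.~1]{Fong}.

\section{Preliminaries for the Proof of Theorem~\ref{thmMain}}\label{secPrelim}
From now on, $k$ and $n$ are as in Theorem~\ref{thmMain}, and $b\triangleq B-N+1$. Thus
\[
1\le b\le k\le T,\qquad n=T+b,\qquad B-T=b-k.
\]
A \emph{message} is a polynomial $m\in\F[z]$ of degree less than $k$. A \emph{block code} is a linear map $m\mapsto c$ from messages to polynomials of degree less than $n$.

The first lemma is diagonal interleaving~\cite{Forney,MS}, and the second is the BCH bound~\cite{MacWilliamsSloane}. They are proved in Appendices~\ref{appInterleave} and~\ref{appBCH}.

\begin{Lemma}\label{lemInterleave}
A $(W,B,N)$-achievable $(n,k,T,T)_\F$-convolutional code exists if some block code has the following properties:
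\begin{enumerate}
\item[(P1)] For each $i\in[0,k-1]$, the codeword of $z^i$ has order $i$ and degree at most $i+T$.
\item[(P2)] If $m\ne0$ has order $i$, then $\supp c$ meets $[i+B,i+T]$.
\item[(P3)] If $m\ne0$ has order $i$, then $\supp c$ has more than $N$ elements in $[i,i+T]$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lemBCH}
Let $\alpha\in\F\setminus\{0\}$ have multiplicative order at least $T$. If a non-zero polynomial $f$ of degree less than $T$ vanishes at $r\ge0$ consecutive powers of $\alpha$, then $\wt f>r$.
\end{Lemma}

Fix such an $\alpha$ and let
\[
g\triangleq\prod_{j=1}^{N-1}(z-\alpha^j),\qquad h\triangleq\prod_{j=N}^{B}(z-\alpha^j),
\]
so that $\deg h=b$. By Lemma~\ref{lemBCH}, every non-zero $f$ of degree less than $T$ satisfies
\begin{equation}
g\mid f\ \Rightarrow\ \wt f\ge N,\qquad
h\mid f\ \Rightarrow\ \wt f>b,\qquad
gh\mid f\ \Rightarrow\ \wt f>B. \label{eqWeights}
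\end{equation}

\begin{Definition}\label{defBlock}
Write each message as $m=u+v$, where $u\triangleq\sum_{j<b}m_jz^j$. For $\lambda\in\F$, the block code $\mathcal{C}_\lambda$ maps $m$ to
\begin{equation}
c\triangleq gm+z^Tp,\qquad\text{where}\quad p\triangleq(\lambda u+v)\bmod h=\lambda u+(v\bmod h). \label{eqCode}
\end{equation}
\end{Definition}

Because $\deg(gm)<T$ and $\deg p<b$, the codeword lists the $T$ coefficients of $gm$ and then the $b$ coefficients of $p$, without overlap. The next two lemmas are proved in Sections~\ref{secBurst} and~\ref{secArbitrary}.

\begin{Lemma}\label{lemBurst}
If $\lambda\ne0$, then $\mathcal{C}_\lambda$ satisfies (P1) and (P2).
\end{Lemma}

\begin{Lemma}\label{lemArbitrary}
There is a set $\Lambda\subseteq\F$ with $|\Lambda|\le\binom{T}{N}$ such that $\mathcal{C}_\lambda$ satisfies (P3) for all $\lambda\notin\Lambda$. Every subfield of $\F$ that contains $\alpha$ also contains $\Lambda$.
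\end{Lemma}

\begin{Example}
Take $(T,B,N)=(5,3,2)$, $\F=\mathrm{GF}(7)$ and $\alpha=3$. Then $g=z+4$ and $h=z^2+6z+5$, and formula~\eqref{eqLambda} below gives $\Lambda=\{0,1,2,4,6\}$. So $\lambda=3$ works, although this field is smaller than Theorem~\ref{thmMain} asks for. The codewords of $1,z,z^2,z^3$ are the rows of
\[
\left[\begin{array}{ccccc|cc}
4&1&0&0&0&3&0\\
0&4&1&0&0&0&3\\
0&0&4&1&0&2&1\\
0&0&0&4&1&2&3
\end{array}\right].
\]
\end{Example}

\section{Proof of Theorem~\ref{thmMain}}\label{secMainProof}
By Lemmas~\ref{lemInterleave}, \ref{lemBurst} and~\ref{lemArbitrary}, it suffices to find an $\alpha$ of multiplicative order at least $T$ and a $\lambda\notin\Lambda\cup\{0\}$.

\noindent\textbf{Case (a):} Since $|\F|>\binom{T+1}{N}\ge T+1$, a primitive element of $\F$ can serve as $\alpha$. Since $|\F|>\binom{T+1}{N}\ge\binom{T}{N}+1$, some $\lambda$ lies outside $\Lambda\cup\{0\}$.

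\noindent\textbf{Case (b):} Let $\alpha$ be a primitive element of $\K$. Then $\Lambda\cup\{0\}\subseteq\K$, so any $\lambda\in\F\setminus\K$ will do. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lemBurst}}\label{secBurst}
For (P1), let $m=z^i$. The product $gm$ has order $i$ because $g(0)\ne0$. Moreover $\deg p\le i$, since $p=\lambda z^i$ when $i<b$ and $\deg p<b\le i$ otherwise. Hence $c$ has order $i$ and degree at most $i+T$.

For (P2), let $m$ have order $i$, and suppose that $c_j=0$ for all $j\in[i+B,i+T]$. Reading this on the two parts of~\eqref{eqCode} gives $\deg(gm)<i+B$ and $p_j=0$ for $j\in[i+B-T,i]$. In other words,
\begin{equation}
\supp m\subseteq[i,i+b-1]\qquad\text{and}\qquad p_j=0\ \text{ for } j\in[i+b-k,i]. \label{eqBurst}
\end{equation}
Consider
\[
f\triangleq(\lambda u+v)-p,
\]
which is a multiple of $h$ of degree less than $k$. As $\lambda\ne0$, the polynomial $\lambda u+v$ has the same support as $m$. Therefore~\eqref{eqBurst} and $\deg p<b$ show that $f_i\ne0$, and that $f_j=0$ both for $j\in[i+b-k,i-1]$ and for $j\ge i+b$. Consequently
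\[
\emptyset\ne\supp f\subseteq[0,\,i+b-k-1]\ \cup\ [i,\,\min\{i+b,k\}-1].
\]
The two intervals have $\max\{0,\,b-(k-i)\}$ and $\min\{b,\,k-i\}$ elements, which is $b$ in total. Thus $f$ is a non-zero multiple of $h$ of weight at most $b$, contrary to~\eqref{eqWeights}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lemArbitrary}}\label{secArbitrary}
Call a message $m$ \emph{light} if $\wt(gm)=N$, and define
\begin{equation}
\Lambda\triangleq\left\{-\frac{(v\bmod h)_i}{m_i}\ :\ m=u+v\text{ is light and } i=\ord m\right\}. \label{eqLambda}
\end{equation}
This set does not depend on $\lambda$.

Suppose that (P3) fails in $\mathcal{C}_\lambda$ for a message $m$ of order $i$. The positions $[i,i+T]$ of $c$ carry $p_0,\ldots,p_i$ and all the non-zero coefficients of $gm$, of which there are at least $N$ by~\eqref{eqWeights}. Hence $m$ is light and $p_0=\cdots=p_i=0$. If $i\ge b$, then $u=0$ and $p=0$, so $h$ divides $m$. Then~\eqref{eqWeights} gives $\wt(gm)>B\ge N$, which is impossible. Therefore $i<b$ and
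\[
0=p_i=\lambda m_i+(v\bmod h)_i,
\]
which means that $\lambda\in\Lambda$.

To bound $|\Lambda|$, let $m$ be light and put $S\triangleq\supp(gm)$. Every message $m'$ with $\supp(gm')\subseteq S$ is a scalar multiple of $m$. Indeed, a suitable scalar $\kappa$ makes $\wt(g\cdot(m'-\kappa m))<N$, and then $m'=\kappa m$ by~\eqref{eqWeights}. The ratio in~\eqref{eqLambda} is unchanged when $m$ is scaled, so each $N$-element set $S\subseteq[0,T-1]$ contributes at most one value. Hence $|\Lambda|\le\binom{T}{N}$.

Finally, let $\K$ be a subfield containing $\alpha$, so that $g,h\in\K[z]$. The line spanned by $m$ is the solution set of the linear equations $(gm')_j=0$, $j\notin S$, whose coefficients lie in $\K$. We may therefore scale $m$ into $\K[z]$, and the ratio in~\eqref{eqLambda} lies in $\K$. \hfill$\blacksquare$

\section{Concluding Remarks}\label{secConclusion}
Under~\eqref{eqParameters}, no $(W,B,N)$-achievable streaming code with delay $T$ has rate above $\frac{T-N+1}{T+B-N+1}$~\cite[Th.~1]{Badr}, so the codes of Theorem~\ref{thmMain} have optimal rate.

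Neither Theorem~\ref{thmMain} nor~\cite[Th.~1]{Fong} asks for a systematic encoder, but one is available with the same memory. Let $\mathbf{A}(D)$ consist of the first $k$ columns of $\mathbf{G}(D)\triangleq\sum_\ell\mathbf{G}_\ell D^\ell$. Since $\mathbf{A}(0)=g(0)\mathbf{I}_k$, it is invertible over $\F[[D]]$, and $\mathbf{A}(D)^{-1}\mathbf{G}(D)\bmod D^{T+1}$ is systematic. On a source whose first non-zero packet is in slot $t$, this encoder sends in slots $[t,t+T]$ what the original one sends on the source multiplied by $\mathbf{A}(D)^{-1}$, which also starts in slot $t$. Appendix~\ref{appInterleave} examines only these packets, so the new code is $(W,B,N)$-achievable too.

Case (b) gives explicit codes over $\mathrm{GF}(q^2)$ for every prime power $q>T$. This does not improve on the field size in~\cite{KSK,Vajha}, where $q=T$ is also allowed. We have not addressed whether a field of size $O(T)$ suffices for all parameters.

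\appendices
\section{Proof of Lemma~\ref{lemInterleave}}\label{appInterleave}
Let $G[i,j]$ be the coefficient of $z^j$ in the codeword of $z^i$. For $\ell\in[0,T]$, let $\mathbf{G}_\ell$ have $(i,j)$ entry $G[i,j]$ if $j-i=\ell$ and $0$ otherwise. By (P1), every non-zero $G[i,j]$ occurs in one of these matrices, so the convolutional code they define satisfies
\[
\mathbf{x}_{d+j}[j]=\sum_{i=0}^{k-1}\mathbf{s}_{d+i}[i]\,G[i,j]
\]
for all $j\in[0,n-1]$ and all integers $d\ge-j$. That is, $\mathbf{x}_{d+j}[j]$ is the coefficient $c_j$ of the codeword of the message $m^{(d)}\triangleq\sum_{i}\mathbf{s}_{d+i}[i]\,z^i$.

Correct decoders exist provided that $\mathbf{y}_0,\ldots,\mathbf{y}_{t'+T}$ always determine $\mathbf{s}_{t'}$. Suppose instead that two sources differ in slot $t'$ but lead to the same observations, and hence the same erased slots, up to time $t'+T$. Let $\mathbf{s}$ be their difference, let $\mathbf{x}$ be its encoding, and let $t\le t'$ be the first slot with $\mathbf{s}_t\ne\mathbf{0}$. By linearity, every slot $\tau\le t+T$ with $\mathbf{x}_\tau\ne\mathbf{0}$ is erased.

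Choose $i$ with $\mathbf{s}_t[i]\ne0$ and put $d\triangleq t-i$. Then $m^{(d)}$ has order $i$. If $c$ is its codeword, each $j\in\supp c\cap[i,i+T]$ gives an erased slot $d+j\in[t,t+T]\subseteq[t,t+W-1]$. By (P3), there are more than $N$ such slots. They include $t$, because (P1) gives $c_i\ne0$, and by (P2) they include a slot no earlier than $t+B$. So they fit in no interval of $B$ slots, which contradicts Definition~\ref{defErasure}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lemBCH}}\label{appBCH}
Let the powers be $\alpha^a,\ldots,\alpha^{a+r-1}$, and suppose that $w\triangleq\wt f\le r$. Then
\[
\sum_{j\in\supp f}\big(f_j\alpha^{aj}\big)(\alpha^j)^\ell=0\qquad\text{for }\ell\in[0,w-1].
\]
This is a $w\times w$ Vandermonde system, and its nodes $\alpha^j$ are distinct because $0\le j<T$. Hence $f_j=0$ for every $j\in\supp f$, contradicting $f\ne0$. \hfill$\blacksquare$

\end{document}
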